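\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Sign-changing advection and large-domain rates]{Principal spectral theory of time-periodic nonlocal cooperative systems with sign-changing advection, and sharp large-domain rates}
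\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study time-periodic nonlocal cooperative systems with advection and zero inflow. Wu, Fang, Li and Ni constructed the principal eigenvalue on an interval when all components share a velocity $c(t)$ that never vanishes, and found its large-domain limit. We prove existence, uniqueness and the variational characterizations for every continuous periodic $c(t)$, although the eigenfunction may then be discontinuous. We also allow different velocities for different components and, under a non-trapping condition, space-dependent velocities on any bounded domain in $\R^N$. For homogeneous coefficients we obtain the large-domain limit in every dimension and study the rate of convergence. On a domain of size $L$ the error is $O(L^{-2})$ if and only if the optimally weighted kernels have finite second moments and the effective velocity is zero, and we compute its coefficient. For even kernels with tails $|z|^{-N-\alpha}$ we find the exact leading term for every $\alpha>0$. If $\alpha>1$ and the effective velocity is nonzero, it is of order $L^{-1}\log L$, and it depends on a convex domain only through its longest chord in the direction of that velocity.
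\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Principal eigenvalue problem}
Let $\Omega\subset\R^N$ be bounded, open and connected, and let $Q=\Omega\times\R$. Our first aim is to find positive solutions of the system
\begin{equation}\label{EP}
\left\{\begin{aligned}
&\partial_t\varphi_i=c_i\cdot\nabla\varphi_i+d_i\Big(\int_\Omega k_i(x-y,t)\varphi_i(y,t)\,dy-\varphi_i\Big)+\sum_{j=1}^m a_{ij}\varphi_j-\lambda\varphi_i\quad\text{in }Q,\\
&\varphi_i(x,t+T)=\varphi_i(x,t),\\
&\varphi_i=0\quad\text{where a characteristic of the $i$th equation enters }\Omega,
\end{aligned}\right.
\end{equation}
where $1\le i\le m$ and $c_i,d_i,a_{ij}$ are functions of $(x,t)$.

Without advection a positive eigenfunction need not exist. Criteria for existence were given by B\"urger \cite{Bu}, Coville \cite{Co}, and Bao and Shen \cite{BS}. For scalar autonomous equations on an interval, a drift of fixed sign restores existence \cite{LCW,CH}; see \cite{FGM} for more general autonomous transport equations. Cloez, El Abdouni and Gabriel \cite{CEG} treated scalar time-periodic equations on $\R^N$ under a confinement hypothesis. Two recent papers concern spaces without boundary. He \cite{He} studied time-periodic systems on the circle with constant velocities, and Liang, Zhang and Zhang \cite{LZZ} studied scalar autonomous equations on compact manifolds. Both characterize existence by a gap between the growth rates with and without jumps, and give sufficient conditions for this gap.

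The closest work is that of Wu, Fang, Li and Ni \cite{WFLN}. Their Theorem 1.1 gives existence, uniqueness and variational characterizations of the principal eigenvalue of \eqref{EP} when $N=1$, the coefficients are $C^1$ in $x$, and
\begin{equation}\label{sign}
c_1=\dots=c_m=c(t),\qquad \min_t|c(t)|>0 .
\end{equation}
Under \eqref{sign} every characteristic leaves $\Omega$ and compatible data give $C^1$ solutions. Both properties can fail in a current that reverses, such as a tide. We show that the condition $\min|c|>0$ can nevertheless be deleted. The proof works with bounded Borel functions, and replaces the distance to the inflow boundary by the time elapsed since a characteristic entered $\Omega$.

\subsection{Large domains}
For coefficients independent of $x$, the limit of the principal eigenvalue on $(-l,l)$ as $l\to\infty$ was found by Du, Fang and Ni \cite{DFN} in the scalar autonomous case, and in \cite[Theorem 1.2]{WFLN} for systems satisfying \eqref{sign}. Tong and Zhou \cite{TZ} considered heterogeneous scalar equations.

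Rates of convergence are known in several scalar autonomous settings. A correction of order $L^{-2}$ appears in \cite{BCV} for symmetric kernels, in Piatnitski and Rybalko \cite{PR} for rapidly decaying asymmetric kernels in periodic media, and in Vo \cite{Vo} for even, compactly supported kernels with constant drift. For random walks attracted to a stable law, the corresponding small-deviation estimates go back to Mogul'skii \cite{Mo}.

Our second aim is to find the rate for time-periodic systems without assuming rapid decay of the kernels. We give a necessary and sufficient condition for the rate $L^{-2}$, and compute the slower rates produced by heavy tails.

\subsection{Basic notation and assumptions}
All coefficients are continuous and $T$-periodic in $t$. Put $D=\diag(d_i)$, $A=(a_{ij})$ and $\one=(1,\dots,1)$. We always assume:
\begin{itemize}
\item[(A1)] $c_i:\R^N\times\R\to\R^N$ is bounded, and Lipschitz in $x$ uniformly in $t$.
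\item[(A2)] $d_i>0$ and $a_{ij}\ge0$ $(i\ne j)$ on $\overline\Omega\times\R$, and $\int_0^T\!\int_\Omega A\,dx\,dt$ is irreducible.
\item[(A3)] $k_i\ge0$ on $\R^N\times\R$, $k_i(0,t)>0$, and $\int k_i(z,t)\,dz\le1$.
\end{itemize}

An \emph{$i$-characteristic} is a solution of $\dot X=-c_i(X,s)$. An \emph{$i$-arc} is its restriction to a maximal time interval during which it lies in $\Omega$. For $(x,t)\in Q$, let $\tau_i(x,t)\in[-\infty,t)$ be the initial time of the $i$-arc through $(x,t)$, and put
\[
\delta_i(x,t)=\min\{1,\,t-\tau_i(x,t)\}.
\]
Let $\cB$ be the space of bounded, Borel, $T$-periodic maps $Q\to\R^m$ with the supremum norm. Functions that agree almost everywhere are not identified. Let $\cW$ consist of those $u\in\cB$ for which $u_i(X(s),s)$ is locally absolutely continuous on every $i$-arc, for all $i$. Let $\cW_0\subset\cW$ consist of those for which $u_i(X(s),s)$ also tends to $0$ at the initial time of the arc, whenever that time is finite. Define
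\[
(\cJ u)_i=d_i\int_\Omega k_i(x-y,t)u_i(y,t)\,dy,\qquad
(\cL u)_i=-\partial_tu_i+c_i\cdot\nabla u_i+(\cJ u)_i+((A-D)u)_i .
\]
Here $\partial_t-c_i\cdot\nabla$ means $d/ds$ along $i$-arcs, and relations involving $(\cL u)_i$ are required for almost every $s$ on every $i$-arc.

We write $u\succ0$ if $u\ge0$ and $u$ is not zero almost everywhere. We call $\lambda$ a \emph{principal eigenvalue} if $\cL\varphi=\lambda\varphi$ for some $\varphi\in\cW_0$ with $\varphi\succ0$. The three variational quantities of \cite{WFLN} become, in this class,
\begin{align*}
\lambda(\Omega)&=\inf\{\mu:\ \cL u\le\mu u\text{ for some }u\in\cW,\ u\succ0\},\\
\lambda^0(\Omega)&=\inf\{\mu:\ \cL u\le\mu u\text{ for some }u\in\cW_0,\ u\succ0\},\\
\lambda'(\Omega)&=\sup\{\mu:\ \cL u\ge\mu u\text{ for some }u\in\cW_0,\ u\succ0\}.
\end{align*}
The spectral radius is $r(\cdot)$, the $L^1$ norm over one period is $\|\cdot\|_1$, and $C$ is a positive constant that may change from line to line.

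\subsection{Main results}
\subsubsection{\textbf{Principal eigenvalue and its variational characterizations}}
A \emph{broken characteristic} is a continuous curve made of finitely many pieces of characteristics, possibly with different indices. We use either of two hypotheses.
\begin{itemize}
\item[(E1)] There is $t_*<\infty$ such that no broken characteristic stays in $\Omega$ for a time $t_*$.
\item[(E2)] $N=1$ and $c_i=c_i(t)$. Each difference $c_i-c_j$ is either identically zero or nonzero almost everywhere. The $d_i$ and $a_{ij}$ are Lipschitz in $x$, uniformly in $t$.
\end{itemize}
For example, (E1) holds if $\int_0^T\min_{i,\,x\in\overline\Omega}e\cdot c_i(x,t)\,dt>0$ for some vector $e$. Hypothesis (E2) covers the setting of \cite{WFLN} with an \emph{arbitrary} continuous periodic $c(t)$. It also allows components that rest or that move in opposite directions.

\begin{theorem}\label{T1}
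Assume (E1) or (E2).
\begin{itemize}
\item[(i)] Problem \eqref{EP} has exactly one principal eigenvalue $\lambda_1$. Its eigenfunction $\varphi\succ0$ is unique up to a positive factor, and $C^{-1}\delta_i\le\varphi_i\le C\delta_i$ in $Q$ for all $i$.
\item[(ii)] $\lambda_1=\lambda(\Omega)=\lambda^0(\Omega)=\lambda'(\Omega)$.
\end{itemize}
\end{theorem}

In the setting of \cite{WFLN}, uniqueness identifies $\varphi$ with the $C^1$ eigenfunction found there. The next result shows that neither (E1) nor the Lipschitz condition in (E2) can simply be dropped. It also shows that (E2) does not extend to $N\ge2$ or to space-dependent velocities, and that discontinuous eigenfunctions must be admitted.

\begin{proposition}\label{sharp}
Let $m=1$ and $d=1$, and fix a kernel $k$.
\begin{itemize}
\item[(i)] Suppose that $c=c(t)$ and (E1) fails. For each $\gamma\in(0,1]$ with $\gamma<N$ there is a coefficient $a$, $\gamma$-H\"older in $x$, for which \eqref{EP} has no principal eigenvalue.
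\item[(ii)] If $\Omega=(-1,1)$, $a=1$, and $c=Mx$ in $\Omega$ with $M$ large, there is no principal eigenvalue.
\item[(iii)] Assume (E2), with $c<0$ on $(t_0-h,t_0)$ and $c>0$ on $(t_0,t_0+h)$ for some $t_0$ and $h>0$. Then $\varphi$ is not continuous in $Q$.
\end{itemize}
\end{proposition}

\subsubsection{\textbf{Large-domain limit and the rate $L^{-2}$}}
In the remaining theorems $c_i$, $D$ and $A$ depend only on $t$, and neither (E1) nor (E2) is assumed. They concern $\lambda(\Omega)$, which equals the principal eigenvalue whenever one exists. For $\nu\in\R^N$ put
\[
B_\nu(t)=A-D+\diag\Big(\nu\cdot c_i+d_i\int k_i(z,t)e^{-\nu\cdot z}dz\Big),\qquad
\cE=\{\nu: B_\nu\in L^1(0,T)\}.
\]
Let $\Lambda(\nu)$ be the principal Floquet exponent of $y'=B_\nu y$ for $\nu\in\cE$, and let $\Lambda=+\infty$ off $\cE$. By Lemma \ref{min}, $\Lambda$ has a unique minimizer $\nu_*$. Write $\Lambda_*=\Lambda(\nu_*)$. Let $p,p^*$ be positive periodic vectors with
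\[
-p'+B_{\nu_*}p=\Lambda_*p,\qquad (p^*)'+B_{\nu_*}^{\mathsf T}p^*=\Lambda_*p^*,\qquad p\cdot p^*\equiv1 .
\]
Define an average, the weighted kernels, and their moments by
\[
\av f=\frac1T\int_0^T\sum_ip_ip_i^*f_i\,dt,\qquad J_i(z,t)=d_i(t)k_i(z,t)e^{-\nu_*\cdot z},\qquad
M_q=\sum_i\int_0^T\!\!\int|z|^qJ_i\,dz\,dt .
\]
Let $\Gamma(t)$ be the matrix with zero row sums and $\Gamma_{ij}=a_{ij}p_j/p_i$ for $i\ne j$. For periodic $s=(s_i(t))$, let $\chi[s]$ be the periodic solution of $\chi'-\Gamma\chi=s-\av s\one$ with $\av\chi=0$. Products of $m$-vectors written without a dot are componentwise. If $M_1<\infty$, the \emph{effective velocity} is
\[
v=\av b\in\R^N,\qquad b_i(t)=c_i(t)-\int zJ_i(z,t)\,dz .
\]
If $M_2<\infty$, a symmetric positive definite matrix $\Sigma$ is defined by
\begin{equation}\label{Sigma}
\xi\cdot\Sigma\xi=\Big\langle\int(\xi\cdot z)^2J\,dz\Big\rangle+2\big\langle(\xi\cdot b)\,\chi[\xi\cdot b]\big\rangle .
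\end{equation}
We call $\Omega$ \emph{strictly star-shaped} if $\vartheta\overline\Omega\subset\Omega$ for $0\le\vartheta<1$. Convex domains have this property after a translation. We write $\mu_1(\cA)$ for the principal eigenvalue of an operator $\cA$ in $\Omega$ with zero data outside $\Omega$, and set
\[
\rho(L)=\Lambda_*-\lambda(L\Omega).
\]

\begin{theorem}\label{T2}
\begin{itemize}
\item[(i)] One has $\lambda(\Omega)\le\Lambda_*$. Moreover, $\lambda(\Omega_n)\to\Lambda_*$ for all bounded domains $\Omega_n$ whose inradii tend to infinity.
\item[(ii)] If $\Omega$ is strictly star-shaped, then
\[
\lim_{L\to\infty}L^2\rho(L)=
\begin{cases}\mu_1(-\frac12\nabla\cdot\Sigma\nabla)&\text{if $M_2<\infty$ and $v=0$},\\ +\infty&\text{otherwise}.\end{cases}
\]
If $\nu_*$ is interior to $\cE$, the first case occurs and $\Sigma=\nabla^2\Lambda(\nu_*)$.
\end{itemize}
\end{theorem}

In particular, when $\nu_*$ is interior, the limit in \cite[Theorem 1.2]{WFLN} is refined to
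\[
\lambda((-l,l))=\Lambda_*-\frac{\pi^2\Lambda''(\nu_*)}{8l^2}+o(l^{-2}).
\]

\subsubsection{\textbf{Rates for heavy-tailed kernels}}
For $v\ne0$ and convex $\Omega$, let $\ell$ be the supremum of the lengths of the segments in $\Omega$ parallel to $v$.

\begin{theorem}\label{T3}
Suppose that $M_1<\infty$ and $v\neq0$. Let $g$ be regularly varying at infinity with index $\gamma\in[0,1)$, and let $g\to\infty$. Assume that there are an index $i_0$ and a $T$-periodic set $I$ of positive measure such that, for each $\eps>0$ and all sufficiently large $|z|$,
\begin{equation}\label{tail}
\begin{aligned}
J_i(z,t)&\le|z|^{-N-1}e^{-(1-\eps)g(|z|)}&&\text{for all $i$ and $t$},\\
J_{i_0}(z,t)&\ge|z|^{-N-1}e^{-(1+\eps)g(|z|)}&&\text{for }t\in I.
\end{aligned}
\end{equation}
If $N=1$, this is needed only for $zv>0$. Let $\Omega$ be convex if $\gamma=0$, and a ball if $\gamma>0$. Then
\[
\rho(L)\sim|v|\,\frac{g(\ell L)}{\ell L}\qquad\text{as }L\to\infty .
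\]
\end{theorem}

For instance, tails $e^{-|z|^\gamma}$ with $0<\gamma<1$ and $v\neq0$ give $\Lambda_*-\lambda((-l,l))\sim|v|(2l)^{\gamma-1}$. The proof reflects the following mechanism. The population is carried across the domain, and it is renewed by single jumps along the whole length of the domain. A related balance appears in Vo's large-dispersal-range limit on a fixed interval \cite{Vo}, and in the one-big-jump principle for conditioned random walks \cite{BV}.

For algebraic tails we obtain every case.

\begin{theorem}\label{T4}
Let $\Omega$ be convex and let the $k_i$ be even in $z$. Suppose that $\alpha>0$ and that $|z|^{N+\alpha}d_i(t)k_i(z,t)\to\beta_i(t)$ as $|z|\to\infty$, uniformly in $t$, where $\beta\not\equiv0$. Then $\nu_*=0$. Put $v=\av c$. Let $K_\alpha=\int(1-\cos z_1)|z|^{-N-\alpha}dz$ for $\alpha<2$, and let $K_2$ be half the volume of the unit ball. Then
\[
\rho(L)\sim\begin{cases}
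K_\alpha\av\beta\,\mu_1\big((-\Delta)^{\alpha/2}\big)\,L^{-\alpha},&\alpha<1,\ \text{ or }\ 1<\alpha<2,\ v=0,\\[1mm]
\mu_1\big(K_1\av\beta(-\Delta)^{1/2}-v\cdot\nabla\big)\,L^{-1},&\alpha=1,\\[1mm]
(\alpha-1)\,|v|\,\ell^{-1}\,L^{-1}\log L,&\alpha>1,\ v\ne0,\\[1mm]
K_2\av\beta\,\mu_1(-\Delta)\,L^{-2}\log L,&\alpha=2,\ v=0,\\[1mm]
\mu_1(-\frac12\nabla\cdot\Sigma\nabla)\,L^{-2},&\alpha>2,\ v=0.
\end{cases}
\]
\end{theorem}

\begin{remark}
One heavy-tailed component is enough to produce these rates for the whole system. When $v\ne0$ the order is not monotone in $\alpha$: convergence is fastest at $\alpha=1$.

We do not know whether the condition on $c_i-c_j$ in (E2) is needed. The nonlinear results of \cite{WFLN} are not revisited here.
\end{remark}

\noindent\textbf{Organization of the paper.} Section 2 contains the maximum principle and the facts about Floquet exponents that we need. Section 3 proves Theorem \ref{T1} and Proposition \ref{sharp}. Section 4, which does not use Section 3, proves Theorems \ref{T2}--\ref{T4}.

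\section{Preliminaries}

\subsection{Maximum principle and boundary estimates}
Fix $r_0,\kappa>0$ such that
\begin{equation}\label{kappa}
d_i(x,t)k_i(x-y,t)\ge\kappa\qquad\text{for all }i,\ t,\text{ and }x,y\in\Omega\text{ with }|x-y|\le2r_0 .
\end{equation}

\begin{lemma}\label{bdry}
\begin{itemize}
\item[(i)] If $u\in\cW_0$ and $\cL u\ge\mu u$, then $u_i\le C\delta_i$ in $Q$ for all $i$.
\item[(ii)] If $u\in\cW$, $u\succ0$ and $\cL u\le\mu u$, then $u_i\ge C^{-1}\delta_i$ in $Q$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $u_i$ is bounded. Along each $i$-arc with finite initial time it starts from zero and satisfies $du_i/ds\le C$.

(ii) Integration along the $i$-arc $X$ through $(x,t)$ gives
\begin{equation}\label{duh}
u_i(x,t)\ge C^{-1}\int_{t-\delta_i(x,t)}^t\Big[(\cJ u)_i+\sum_{j\ne i}a_{ij}u_j\Big](X(s),s)\,ds .
\end{equation}
Call a closed ball $K\subset\Omega$ \emph{small} if its diameter is less than $r_0$. By \eqref{kappa},
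\begin{equation}\label{near}
(\cJ u)_i(x,s)\ge\kappa\int_Ku_i(y,s)\,dy\qquad\text{if }\operatorname{dist}(x,K)<r_0 .
\end{equation}
Suppose that $u_i$ is not almost everywhere zero on $K\times\R$. Choose $h\in(0,1)$ with $h\|c_i\|_\infty<\min\{r_0,\operatorname{dist}(K,\partial\Omega)\}$, and put $f(t)=\int_{t-h}^t\int_Ku_i\,dy\,ds$. By \eqref{duh} and \eqref{near}, $u_i(x,t)\ge C^{-1}f(t)$ for $x\in K$. Hence $f(t)\ge C^{-1}\int_{t-h}^tf$. Since $f$ is continuous, periodic, nonnegative and not identically zero, it is positive everywhere. Therefore $\inf_{K\times\R}u_i>0$.

By \eqref{duh} and \eqref{near} again, $u_i>0$ in a neighbourhood of $K$. So the same conclusion holds for each small ball that meets $K$, and by connectedness for every small ball. Every point of $\Omega$ is at distance less than $r_0$ from one of finitely many small balls. Thus, for each $i$, either $u_i=0$ almost everywhere, or $u_i>0$ in $Q$ and $\inf_Q(\cJ u)_i>0$.

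If $u_j>0$ and $a_{ij}\not\equiv0$ with $i\neq j$, then \eqref{duh} gives $u_i>0$ on the open set $\{a_{ij}>0\}$. By irreducibility the second alternative holds for all $i$. Now \eqref{duh} gives the claim.
\end{proof}

The next lemma adapts the sliding argument of \cite[Section 3.2]{WFLN}.

\begin{lemma}\label{comp}
Let $u\in\cW$ and $w\in\cW_0$ satisfy $u,w\succ0$, $\cL u\le\mu u$ and $\cL w\ge\mu'w$. Then $\mu'\le\mu$. If $\mu'=\mu$, there is $a>0$ such that $u\ge aw$ in $Q$, with equality almost everywhere.
\end{lemma}

\begin{proof}
Suppose that $\mu'\ge\mu$. By Lemma \ref{bdry} there is a largest $a\in(0,\infty)$ with $z:=u-aw\ge0$. We have $\cL z\le\mu'z-(\mu'-\mu)u$. If $z\succ0$, Lemma \ref{bdry} gives $z\ge C^{-1}w$, contrary to the choice of $a$. So $z=0$ almost everywhere. If $\mu'>\mu$, integration along arcs would give $z_i>0$ in $Q$, because $u_i>0$. Hence $\mu'=\mu$.
\end{proof}

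Consequently
\begin{equation}\label{order}
\lambda'(\Omega)\le\lambda(\Omega)\le\lambda^0(\Omega).
\end{equation}
Also, $\lambda(\Omega)$ is nondecreasing in $\Omega$ and in the kernels. Indeed, a supersolution is positive by Lemma \ref{bdry}, and it remains a supersolution when the domain or the kernels are decreased.

\subsection{Floquet exponents and their perturbations}
Here the coefficients depend only on $t$. For $\nu\in\cE$ the monodromy matrix of $B_\nu$ is nonnegative and irreducible by (A2). The Perron--Frobenius theorem therefore provides positive periodic direct and adjoint Floquet vectors, unique up to factors.

Put $k_i^n(z,t)=\min\{1,(2-|z|/n)^+\}\,k_i(z,t)$, and let $B^n_\nu$ and $\Lambda_n$ correspond to these kernels. The following lemma is the $N$-dimensional form of arguments in \cite[Section 3.3]{WFLN}.

\begin{lemma}\label{min}
$\Lambda$ has a unique minimizer, and $\min\Lambda_n\uparrow\min\Lambda$.
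\end{lemma}

\begin{proof}
The $\Lambda_n$ are continuous and nondecreasing in $n$. They converge to $\Lambda$ on $\cE$, since $B_\nu^n\to B_\nu$ in $L^1(0,T)$. Cooperativity gives $\Lambda_n(\nu)\ge T^{-1}\int_0^T(B^n_\nu)_{ii}\,dt$ for each $i$. Hence $\Lambda_n\to\infty$ off $\cE$, and $\Lambda_1(\nu)\to\infty$ as $|\nu|\to\infty$ by (A3). Let $a=\lim_n\min\Lambda_n\le\inf\Lambda<\infty$. The sets $\{\Lambda_n\le a\}$ are nonempty, compact and decreasing. At a common point we have $\Lambda\le a$, so $a=\min\Lambda$.

Let $\nu\ne\tilde\nu$ lie in $\cE$, with midpoint $\bar\nu$ and positive Floquet vectors $q,\tilde q$. We have
\[
e^{-\bar\nu\cdot z}=\tfrac12(e^{-\nu\cdot z}+e^{-\tilde\nu\cdot z})-\tfrac12(e^{-\nu\cdot z/2}-e^{-\tilde\nu\cdot z/2})^2 .
\]
Put $w_i=\sqrt{q_i\tilde q_i}$. This identity, (A3) and the arithmetic--geometric mean inequality give
$-w'+B_{\bar\nu}w\le(\frac12\Lambda(\nu)+\frac12\Lambda(\tilde\nu)-\eta)w$ for some $\eta>0$. Thus $\Lambda(\bar\nu)<\frac12\Lambda(\nu)+\frac12\Lambda(\tilde\nu)$, which proves uniqueness.
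\end{proof}

The equations for $p$ and $p^*$ give $(pp^*)'=-\Gamma^{\mathsf T}(pp^*)$. Hence
\begin{equation}\label{avg}
\av{-w'+\Gamma w}=0\qquad\text{for every periodic, absolutely continuous }w .
\end{equation}

\begin{lemma}\label{pert}
For $s\in L^1(0,T;\mathbb C^m)$ with $\|s\|_1$ small, there are $\sigma[s]\in\mathbb C$ and a periodic, absolutely continuous $w[s]$, both real if $s$ is real, such that $-w'+\Gamma w+sw=\sigma w$ and
\[
\|w[s]-\one\|_\infty=O(\|s\|_1),\qquad \sigma[s]=\av s+\av{s\chi[s]}+O(\|s\|_1^3).
\]
\end{lemma}

\begin{proof}
Consider the map $(w,\sigma)\mapsto(-w'+\Gamma w-\sigma\one,\av w)$ from $W^{1,1}_{\rm per}\times\mathbb C$ to $L^1\times\mathbb C$. It is Fredholm of index zero. On its kernel $\sigma=0$ by \eqref{avg}. Then $w$ is a multiple of $\one$ by Perron--Frobenius, and so $w=0$. The map is therefore invertible. In particular $\chi[s]$ is well defined and $\|\chi[s]\|_\infty\le C\|s\|_1$.

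The analytic implicit function theorem gives a locally unique solution with $\av w=1$ and $w=\one+\chi[s]+O(\|s\|_1^2)$. By \eqref{avg}, $\sigma=\av{sw}$.
\end{proof}

For real $s$ and $\chi=\chi[s]$, applying \eqref{avg} to $\chi^2$ gives
\[
2\av{s\chi}=\av{\Gamma(\chi^2)-2\chi\,\Gamma\chi}=\Big\langle\sum_{j\ne i}\Gamma_{ij}(\chi_j-\chi_i)^2\Big\rangle\ge0 .
\]
With (A3), this shows that the matrix $\Sigma$ in \eqref{Sigma} is positive definite.

\section{Principal spectral theory}

\subsection{Existence and uniqueness of the principal eigenvalue}
We use the resolvent splitting of \cite{Bu}; see also \cite{BS,LZZ}. Write $A-D=A^0+E$ as follows. Under (E1), let $E=0$. Under (E2), let $E_{ij}=a_{ij}$ if $c_i\not\equiv c_j$, and $E_{ij}=0$ otherwise. Put $\cL_0=\cL-\cJ-E$.

Let $S(t,s)$ be the evolution family, on bounded Borel functions on $\Omega$, of the local system $\partial_tu_i=c_i\cdot\nabla u_i+(A^0u)_i$ with zero inflow. After adding a constant to the diagonal of $A^0$, it is given by a Duhamel series with nonnegative terms. Each term is an integral over broken characteristics that stay in $\Omega$ during $[s,t]$.

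Under (E1), $S(t,s)=0$ for $t-s>t_*$, and we put $\omega=-\infty$.

Under (E2), $A^0$ is block diagonal, with one block for each distinct velocity $c(t)$. For such a block put
\[
P(t)=\int_0^tc,\qquad Y=\{y:\ y-P(t)\in\Omega\text{ for all }t\}.
\]
Let $\Phi^y(t,s)$ be the evolution matrix of this block of $A^0(y-P(t),t)$. On the block,
\begin{equation}\label{block}
(S(t,s)f)(y-P(t))=\Phi^y(t,s)f(y-P(s))
\end{equation}
if $y-P([s,t])\subset\Omega$, and the left side is zero otherwise. If $P(T)\ne0$, then $Y$ is empty and the block of $S(t,s)$ vanishes for large $t-s$. If $P(T)=0$, then $Y$ is a bounded open interval, possibly empty, and only $y\in Y$ contribute when $t-s\ge T$. Let $\omega$ be the maximum of $T^{-1}\log r(\Phi^y(T,0))$ over all blocks and all $y\in\overline Y$. Put $\omega=-\infty$ if every $Y$ is empty.

In both cases $\|S(t,s)\|\le C_{\omega'}e^{\omega'(t-s)}$ for every $\omega'>\omega$. Under (E2) this uses the compactness of $\overline Y$, and by \eqref{block} it also holds in $L^1(\Omega)$. For $\lambda>\omega$ define positive operators on $\cB$ by
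\[
(R_\lambda f)(\cdot,t)=\int_{-\infty}^te^{-\lambda(t-s)}S(t,s)f(\cdot,s)\,ds,\qquad H_\lambda=R_\lambda(\cJ+E).
\]
They are norm continuous in $\lambda$ and tend to zero as $\lambda\to\infty$. By Duhamel's formula, $R_\lambda f$ is the unique $u\in\cW_0$ with $(\lambda-\cL_0)u=f$.

\begin{lemma}\label{cpt}
For every $\lambda>\omega$, the operator $H_\lambda^4$ is compact, and $H_\lambda^2u=0$ whenever $u=0$ almost everywhere.
\end{lemma}

\begin{proof}
We omit the subscript $\lambda$. Call an operator $G$ on $\cB$ \emph{smoothing} if $\|Gu\|_\infty\le C\|u\|_1$. Such an operator is bounded from $L^2$ to $L^\infty$ on $\Omega\times(0,T)$, and hence is Hilbert--Schmidt on $L^2$. So the product of two smoothing operators is compact on $\cB$. It therefore suffices to show that $H^2$ is a norm limit of smoothing operators.

Since $\|\cJ u(\cdot,s)\|_\infty\le C\|u(\cdot,s)\|_{L^1(\Omega)}$, the operator $R\cJ$ is smoothing. This settles (E1).

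Under (E2), $RE$ is bounded for $\|\cdot\|_1$. So the first two terms of
\[
H^2=H(R\cJ)+(R\cJ)(RE)+RERE
\]
are smoothing. For the third we use an elementary form of velocity averaging (compare \cite{GLPS}). Given $\eta>0$, choose a periodic set $F\subset\R$ with $|[0,T]\setminus F|<\eta$, consisting of finitely many closed intervals per period, on which no nontrivial difference $c_i-c_j$ vanishes. Put $E^\eta=1_F(t)E$. Then $\|R(E-E^\eta)\|\le C\eta$.

Extend $f\in\cB$ by zero. By \eqref{block} there is $\eps>0$ such that
\[
|RE^\eta Rf|(x,t)\le C\sum_{c_i\not\equiv c_j}\int_{-\infty}^te^{-\eps(t-\tau)}\int_{F\cap[\tau,t]}|f|\Big(x+\int_s^tc_i+\int_\tau^sc_j,\ \tau\Big)\,ds\,d\tau .
\]
The spatial argument has $s$-derivative $c_j(s)-c_i(s)$. On each interval of $F$ this has a fixed sign and is bounded away from zero. Changing variables bounds the inner integral by $C_\eta(1+t-\tau)\|f(\cdot,\tau)\|_{L^1(\Omega)}$. Thus $RE^\eta RE$ is smoothing, and it tends to $RERE$ as $\eta\to0$.
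\end{proof}

\begin{lemma}\label{sub}
There is $\lambda_0>\omega$ with $r(H_{\lambda_0})\ge1$.
\end{lemma}

\begin{proof}
We find $\lambda_0>\omega$ and $w\in\cW_0$ with $w\succ0$, $\cL w\in\cB$ and $\cL w\ge\lambda_0w$. Applying $R_{\lambda_0}$ then gives $w\le H_{\lambda_0}w$, and the claim follows by iteration.

\textbf{Case 1: $\omega=-\infty$.} Take $0\le\psi\in C^1_c(\Omega)$, $\psi\not\equiv0$, whose support has diameter less than $r_0$. Let $w=\psi\one$. On the support, $(\cJ w)_i\ge\kappa\int\psi$. Since $\nabla\psi=0$ where $\psi=0$, compactness gives $|c_i\cdot\nabla\psi|\le\kappa\int\psi+C\psi$. Hence $\cL w\ge\lambda_0w$ for some finite $\lambda_0$.

\textbf{Case 2: $\omega>-\infty$.} We use Coville's non-integrability idea \cite{Co} on the trapped characteristics; compare \cite[Theorem 3]{LZZ}. Take a block and $y_0\in\overline Y$ at which $\omega$ is attained. There is a nonzero periodic $q\ge0$, supported in this block, with
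\[
q'=\big(A^0(y_0-P(t),t)-\omega\big)q .
\]
Since $q_i'\ge-Cq_i$, each $q_i$ is positive everywhere or identically zero. So there is $C_0>0$ with
\[
A^0(y-P(t),t)q\ge q'+(\omega-C_0|y-y_0|)q\qquad(y\in Y).
\]
For positive components this follows from the Lipschitz condition. For the others it follows from cooperativity.

Let $Y_0=Y\cap(y_0-r_0,y_0+r_0)$ and $y=x+P(t)$, and put
\[
f(y)=\frac{1_{Y_0}(y)}{\eps+C_0|y-y_0|},\qquad w(x,t)=f(y)q(t).
\]
The factor $f(y)$ is constant on the arcs of the block, and zero on those with finite initial time. Hence $w\in\cW_0$. By \eqref{kappa},
\[
\cL w\ge(\omega-C_0|y-y_0|)w+\kappa\Big(\int f\Big)1_{Y_0}(y)q=(\omega+\eps)w+\Big(\kappa\int f-1\Big)1_{Y_0}(y)q .
\]
Since $\int f\to\infty$ as $\eps\downarrow0$, we may take $\lambda_0=\omega+\eps$ with $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
The spectral radius is continuous on compact operators. By Lemma \ref{cpt}, $r(H_\lambda)$ is therefore continuous in $\lambda$. It tends to zero at infinity, so Lemma \ref{sub} gives $\lambda_1>\omega$ with $r(H_{\lambda_1})=1$. Write $H=H_{\lambda_1}$.

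The Krein--Rutman theorem provides a nonzero $u\ge0$ in $\cB$ with $H^4u=u$. Then $\varphi=u+Hu+H^2u+H^3u$ is nonzero and satisfies $H\varphi=\varphi$. Thus $\varphi\in\cW_0$ and $\cL\varphi=\lambda_1\varphi$. Since $\varphi=H^2\varphi$, Lemma \ref{cpt} shows that $\varphi\succ0$. Lemma \ref{bdry} gives the two-sided estimate.

Let $(\tilde\lambda,\tilde\varphi)$ be another principal pair. Lemma \ref{comp}, applied in both directions, gives $\tilde\lambda=\lambda_1$. It also gives $\varphi\ge a\tilde\varphi$ and $\tilde\varphi\ge a'\varphi$, with equality almost everywhere. Hence $aa'=1$ and $\varphi=a\tilde\varphi$ everywhere.
\end{proof}

\subsection{Variational characterizations}
\begin{proof}[Proof of Theorem \ref{T1}(ii)]
Whenever a principal pair $(\lambda_1,\varphi)$ exists, testing with $\varphi$ gives $\lambda^0(\Omega)\le\lambda_1\le\lambda'(\Omega)$. Now use \eqref{order}.
\end{proof}

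\subsection{Sharpness}
\begin{proof}[Proof of Proposition \ref{sharp}]
Let $K$ bound $k$ on $(\Omega-\Omega)\times\R$.

(i) Put $P(t)=\int_0^tc$. Since (E1) fails, $P$ is periodic and there is $y_0$ with $y_0-P(\R)\subset\Omega$. Take $a=1-M|x+P(t)-y_0|^\gamma$, and suppose that $(\lambda,\varphi)$ is a principal pair. On the arcs of $x=y-P(t)$,
\[
\frac{d\varphi}{dt}+(\lambda+M|y-y_0|^\gamma)\varphi=\cJ\varphi .
\]
Integrating over a period at $y=y_0$ gives $\lambda>0$.

For general $y$, the curve either stays in $\Omega$ forever or meets $\Omega$ in arcs of length at most $T$. In the first case $d\varphi/dt$ has mean zero. In the second it has nonnegative integral over each arc, because $\varphi$ starts from zero. Extending $\varphi$ by zero, we obtain in both cases
\[
M|y-y_0|^\gamma\int_0^T\varphi(y-P(t),t)\,dt\le K\|\varphi\|_1 .
\]
Divide by $|y-y_0|^\gamma$ and integrate over the bounded set $\Omega+P(\R)$. This gives $M\le K\int_{\Omega+P(\R)}|y-y_0|^{-\gamma}dy$, which is false for large $M$.

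(ii) A principal pair satisfies $d\varphi/ds+\lambda\varphi=\cJ\varphi$ on arcs. The arc $X\equiv0$ gives $\lambda>0$. For $x\ne0$ we have $t-\tau(x,t)=M^{-1}\log(1/|x|)$, and
$\varphi(x,t)\le K\int_{\tau(x,t)}^t\|\varphi(\cdot,s)\|_{L^1(\Omega)}\,ds$.
Integrating over $\Omega\times(0,T)$ gives $M\le2K$.

(iii) Decrease $h<1$ so that the characteristic $X(s)=\sup\Omega-\int_{t_0}^sc$ lies in $\Omega$ for $0<|s-t_0|\le h$. Let $t=t_0+\eta$ with $0<\eta<h$. Then $\delta(X(t),t)=\eta$, whereas $\delta(X(t)-\eps,t)\ge h$ for all small $\eps>0$. If $\eta$ is small, the estimate in Theorem \ref{T1}(i) shows that $\varphi$ is discontinuous at $(X(t),t)$.
\end{proof}

\section{Large-domain asymptotics of the principal eigenvalue}

\subsection{Test functions}
For $Z\subset\R^N$ define
\[
(\cG^ZU)_i=-\partial_tU_i+c_i\cdot\nabla U_i+\int_ZJ_i(z,t)U_i(x-z,t)\,dz-U_i\int_{\R^N}J_i(z,t)\,dz+(\Gamma U)_i ,
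\]
and put $\cG=\cG^{\R^N}$. Note that $\cG\one=0$. If $U$ vanishes outside $\Omega$, the equation for $p$ gives
\begin{equation}\label{conj}
\cL(e^{\nu_*\cdot x}pU)=e^{\nu_*\cdot x}p\,(\cG U+\Lambda_*U)\qquad\text{in }Q .
\end{equation}

\begin{lemma}\label{test}
Let $U:\R^N\times\R\to\R^m$ be continuous and $T$-periodic, with each $U_i$ locally absolutely continuous along $i$-characteristics. Suppose that $U$ or $Z$ is bounded.
\begin{itemize}
\item[(i)] If all $U_i>0$, $Z\supset\Omega-\Omega$, and $\cG^ZU+\mu U\le0$ in $Q$, then $\Lambda_*-\lambda(\Omega)\ge\mu$.
\item[(ii)] Suppose that $U\le0$ outside $Q$, that $U^+\not\equiv0$, and that for every $i$
\[
(\cG^ZU+\mu U)_i+\int_{\R^N\setminus Z}J_i(z,t)U_i^+(x-z,t)\,dz\ge0\qquad\text{where }U_i>0 .
\]
Then $\Lambda_*-\lambda(\Omega)\le\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), use $\cG(1_\Omega U)\le\cG^ZU$ in $Q$ and \eqref{conj}.

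For (ii), we claim that $\cG U^++\mu U^+\ge0$. Where $U_i>0$, replacing $U$ by $U^+$ only increases the integral and off-diagonal terms. Where $U_i\le0$, the derivative of $U_i^+$ along a characteristic vanishes almost everywhere, and the other terms are nonnegative. This proves the claim. Since $e^{\nu_*\cdot x}pU^+\in\cW_0$, we conclude by \eqref{conj} and \eqref{order}.
\end{proof}

For $\zeta\in\mathbb C^N$ put
\[
s_i^Z(\zeta)=\zeta\cdot c_i+\int J_i(z,t)\big(e^{-\zeta\cdot z}1_Z(z)-1\big)\,dz .
\]
Whenever $s=s^Z(\zeta)$ is small in $L^1$, Lemma \ref{pert} gives the exact identity
\begin{equation}\label{mode}
\cG^Z\big(e^{\zeta\cdot x}w[s]\big)=\sigma[s]\,e^{\zeta\cdot x}w[s].
\end{equation}
For small $\xi\in\R^N$, we denote by $s_\xi$, $\sigma(\xi)$ and $w_\xi$ these objects for $Z=\R^N$ and $\zeta=\ii\xi$. By dominated convergence $\|s_\xi\|_1\to0$ as $\xi\to0$, so $w_\xi\to\one$ uniformly. This use of a perturbed eigenvalue follows Nagaev's method for Markov chains \cite{Na}.

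If $M_2<\infty$, then $s_\xi=\ii\xi\cdot b-\frac12\int(\xi\cdot z)^2J\,dz+o(|\xi|^2)$ in $L^1$. Hence
\begin{equation}\label{quad}
\sigma(\xi)=\ii\,v\cdot\xi-\tfrac12\xi\cdot\Sigma\xi+o(|\xi|^2).
\end{equation}

\subsection{Scaling limits}
Let $\cA$ be one of the operators
\[
-\tfrac12\nabla\cdot\Sigma_0\nabla\ \ (\alpha=2),\qquad K(-\Delta)^{\alpha/2}\ \ (0<\alpha<2),\qquad K(-\Delta)^{1/2}-v\cdot\nabla\ \ (\alpha=1),
\]
where $\Sigma_0$ is positive definite and $K>0$. Its symbol $\Psi$, defined by $\cA e^{\ii\xi\cdot x}=\Psi(\xi)e^{\ii\xi\cdot x}$, is positively homogeneous of degree $\alpha$.

We recall some standard facts. The operator $-\cA$ generates a L\'evy process. The semigroup of this process killed outside $\Omega$ is compact and irreducible on $L^2(\Omega)$. So there are $\mu_1=\mu_1(\cA)>0$ and an eigenfunction $\phi$ that is positive almost everywhere in $\Omega$ and zero outside. The free semigroup dominates the killed one, so $e^{-t\cA}\phi\ge e^{-\mu_1t}\phi$. Therefore
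\begin{equation}\label{dist}
\cA\phi\le\mu_1\phi\quad\text{in }\mathcal D'(\R^N),\qquad\text{with equality in }\Omega .
\end{equation}

\begin{proposition}\label{scal}
Let $\Omega$ be strictly star-shaped. Suppose that $\eps_L>0$ and that $\sigma(\xi/L)/\eps_L\to-\Psi(\xi)$ locally uniformly as $L\to\infty$. Then $\rho(L)/\eps_L\to\mu_1(\cA)$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Lifting of profiles.} Let $\psi=a+\psi_0$, where $a\in\R$ and $\psi_0=\int\hat\psi_0(\xi)e^{\ii\xi\cdot x}d\xi$ is real and belongs to $C_c^\infty(\R^N)$. Put
\[
U(x,t)=a\one+\RE\int_{|\xi|\le R}\hat\psi_0(\xi)e^{\ii\xi\cdot x/L}w_{\xi/L}(t)\,d\xi .
\]
By \eqref{mode} and Fubini's theorem, $\cG U$ is obtained by dropping $a\one$ and inserting $\sigma(\xi/L)$ in the integral. Given $\eta>0$, choose $R$ large. Then, for all large $L$ and all $i,x,t$,
\begin{equation}\label{lift}
|U_i(Lx,t)-\psi(x)|+\big|\eps_L^{-1}(\cG U)_i(Lx,t)+\cA\psi(x)\big|\le\eta .
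\end{equation}

\textbf{Step 2. Lower bound.} Let $\mu<\mu_1$, and choose $\vartheta>1$ with $\vartheta^{-\alpha}\mu_1>\mu$. Mollify $\phi(\cdot/\vartheta)$ at a small scale to obtain $\psi_0\ge0$. On $\overline\Omega$ we have $\psi_0>0$ and $\cA\psi_0=\vartheta^{-\alpha}\mu_1\psi_0$. For small $a>0$, the function $\psi=a+\psi_0$ has positive infimum and satisfies $\cA\psi>\mu\psi$ on $\overline\Omega$. By \eqref{lift} and Lemma \ref{test}(i), $\rho(L)\ge\mu\eps_L$ for large $L$.

\textbf{Step 3. Upper bound.} Let $\mu>\mu_1$. It suffices to find $\psi$ as in Step 1 with
\begin{equation}\label{strict}
\sup_{\R^N\setminus\Omega}\psi<0<\max\psi,\qquad \cA\psi<\mu\psi\quad\text{on }\{\psi\ge0\}.
\end{equation}
Indeed, compactness then gives $\mu\psi-\cA\psi\ge\eta'$ on $\{\psi\ge-\eta'\}$ for some $\eta'>0$. So \eqref{lift} and Lemma \ref{test}(ii) give $\rho(L)\le\mu\eps_L$ for large $L$. Choose $\vartheta<1$ with $\vartheta^{-\alpha}\mu_1<\mu$.

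If $\alpha<2$, mollify $\phi(\cdot/\vartheta)$ to obtain $0\le\psi_0\in C_c^\infty(\Omega)$. Where $\psi_0>0$, \eqref{dist} gives $\cA\psi_0<\mu\psi_0$. Where $\psi_0=0$ the same holds, because there $\nabla\psi_0=0$ and $(-\Delta)^{\alpha/2}\psi_0<0$. Take $\psi=\psi_0-a$ with $a>0$ small.

If $\alpha=2$, take a smooth domain $\Omega'$ with $\vartheta\Omega\subset\Omega'\Subset\Omega$. Its principal pair $(\mu',f)$ has $\mu'<\mu$. By Hopf's lemma $\nabla f\ne0$ on $\partial\Omega'$. So $f$ extends to a smooth function that is negative outside $\overline{\Omega'}$ and constant near infinity. For small $a>0$, the function $\psi=f+af^2$ has the sign of $f$, and on $\overline{\Omega'}$
\[
\mu\psi-\cA\psi=f\big[\mu(1+af)-\mu'(1+2af)\big]+a\,\nabla f\cdot\Sigma_0\nabla f>0 .
\]
This proves \eqref{strict}.
\end{proof}

\subsection{The limit and the criterion for the rate $L^{-2}$}
\begin{proof}[Proof of Theorem \ref{T2}]
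\textbf{Step 1. Sufficiency.} If $M_2<\infty$ and $v=0$, apply Proposition \ref{scal} and \eqref{quad} with $\eps_L=L^{-2}$.

Suppose that $\nu_*$ is interior to $\cE$. Then all moments are finite. For small real $\zeta$ and $s=s^{\R^N}(\zeta)$, the vector $p\,w[s]$ is a positive Floquet vector of $B_{\nu_*+\zeta}$. Hence
\[
\Lambda(\nu_*+\zeta)-\Lambda_*=\sigma[s]=v\cdot\zeta+\tfrac12\zeta\cdot\Sigma\zeta+O(|\zeta|^3),
\]
and this function is analytic in $\zeta$. Minimality gives $v=0$, and $\Sigma=\nabla^2\Lambda(\nu_*)$.

\textbf{Step 2. Proof of (i).} Lemma \ref{test}(i) with $U=\one$ gives $\lambda(\Omega)\le\Lambda_*$. For the truncated kernels $k_i^j$ we have $\cE=\R^N$, so Step 1 applies to them on balls. Monotonicity and translation invariance give $\liminf_n\lambda(\Omega_n)\ge\min\Lambda_j$. Let $j\to\infty$ and use Lemma \ref{min}.

\textbf{Step 3. Necessity.} Let $R_0=\sup_\Omega|x|$. Take $L$ so large that $|(w_\xi)_i-1|\le\frac14$ whenever $|\xi|\le1/(R_0L)$. For such $\xi$, choose $\varpi\in\mathbb C$ with $|\varpi|=1$ and $\varpi\sigma(\xi)=-|\sigma(\xi)|$. Put
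\[
U=2\one+\RE\big(\varpi e^{\ii\xi\cdot x}w_\xi\big).
\]
Then $0<U_i\le4$. In $L\Omega$ we have $|\xi\cdot x|\le1$, so
\[
(\cG U)_i=-|\sigma(\xi)|\RE\big(e^{\ii\xi\cdot x}(w_\xi)_i\big)\le-\big(\cos1-\tfrac14\big)|\sigma(\xi)|\le-\tfrac1{16}|\sigma(\xi)|\,U_i .
\]
By Lemma \ref{test}(i),
\begin{equation}\label{nec}
|\sigma(\xi)|\le16\rho(L)\qquad\text{for }|\xi|\le1/(R_0L).
\end{equation}

Next put $y_i=|(w_\xi)_i|^2$. The equation for $w_\xi$ gives $y'\le\Gamma y+2\RE(s_\xi-\sigma(\xi))\,y$. Averaging and using \eqref{avg}, we obtain
\begin{equation}\label{cos}
\Big\langle\int J\,(1-\cos\xi\cdot z)\,dz\Big\rangle\le C|\sigma(\xi)| .
\end{equation}
Suppose that $\liminf L^2\rho(L)<\infty$. By \eqref{nec} there are $r_n\downarrow0$ with $|\sigma(r_ne)|\le Cr_n^2$ for all unit vectors $e$. Then \eqref{cos} and Fatou's lemma give $M_2<\infty$, and \eqref{quad} forces $v=0$.
\end{proof}

\subsection{Nonzero effective velocity}
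We use Potter's bound \cite[Theorem 1.5.6]{BGT}: for each $\eta>0$ and all sufficiently large $a,a'$,
\begin{equation}\label{potter}
g(a)\ge(1-\eta)\,g(a')\min\{(a/a')^{\gamma+\eta},(a/a')^{\gamma-\eta}\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
After an orthogonal change of coordinates and a dilation of $\Omega$, we may assume that $v=|v|e_1$ and $\ell=1$. Fix $\eps\in(0,\frac13)$.

\textbf{Step 1. Lower bound for $\rho$.} The point $e_1$ lies on the boundary of the convex set $\Omega-\Omega$, which contains $0$ in its interior. So there is $\zeta\in\R^N$ with $\zeta\cdot e_1=1$ and $\zeta\cdot y\le1$ on $\Omega-\Omega$. For a ball, $\zeta=e_1$. Put
\[
\theta=(1-3\eps)\frac{g(L)}L,\qquad Z=L(\Omega-\Omega),\qquad Z_1=\{z\in Z:\ \theta\zeta\cdot z>1\}.
\]
Then $\theta\to0$ and $\theta L\to\infty$. We claim that
\begin{equation}\label{claim}
\theta^{-1}s^Z(-\theta\zeta)\to-\zeta\cdot b\qquad\text{in }L^1(0,T).
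\end{equation}
For large $L$ we have $\theta|z|\ge1$ outside $Z$. Hence $|e^{\theta\zeta\cdot z}1_Z-1|\le C\theta|z|$ outside $Z_1$. By dominated convergence it remains to show that $\int_{Z_1}J_ie^{\theta\zeta\cdot z}dz=o(\theta)$ uniformly in $t$.

Let $z=Ly\in Z_1$. Then $|z|\ge1/(\theta|\zeta|)\to\infty$ and $0<\zeta\cdot y\le1$. If $\Omega$ is a ball, then $|y|\le1$ and $\zeta\cdot y\le|y|^{\gamma+\eta}$ for small $\eta$. If $\gamma=0$, then $\zeta\cdot y\le C^\eta\min\{|y|^\eta,|y|^{-\eta}\}$ for $0<\eta<1$, where $C=\max\{|\zeta|,\operatorname{diam}\Omega\}$. In both cases \eqref{potter}, with $\eta$ small, gives
\[
\theta\zeta\cdot z=(1-3\eps)\,g(L)\,\zeta\cdot y\le(1-2\eps)\,g(|z|)
\]
for large $L$. By \eqref{tail},
\[
\int_{Z_1}J_ie^{\theta\zeta\cdot z}dz\le\int_{|z|\ge1/(\theta|\zeta|)}|z|^{-N-1}e^{-\eps g(|z|)}dz=o(\theta).
\]
This proves \eqref{claim}.

For $s=s^Z(-\theta\zeta)$, Lemma \ref{pert} now shows that $w[s]$ is positive and $\sigma[s]=-\theta(|v|+o(1))$. By \eqref{mode} and Lemma \ref{test}(i),
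\begin{equation}\label{low}
\rho(L)\ge(1-3\eps-o(1))\,|v|\,g(L)/L .
\end{equation}

\textbf{Step 2. A test function on a thin cone.} Fix a large number $n$, and put
\[
V=\{0\}\cup\{\pm ne_j:\ 2\le j\le N\},\qquad \mathcal C_L=\{x:\ a\cdot x<x_1<L\text{ for all }a\in V\}.
\]
For $N=1$ this is the interval $(0,L)$. We now set
\[
M=(1+3\eps)g(L),\qquad\theta=M/L,\qquad Z=\{|z|\le1/\theta\},\qquad\mu=(1+\eps)|v|\theta .
\]
For fixed $a\in\R^N$, dominated convergence gives $\theta^{-1}s^Z(\theta a)\to a\cdot b$ in $L^1$. So $F_a=e^{\theta a\cdot x}w[s^Z(\theta a)]$ satisfies
\[
\cG^ZF_a=\theta(a\cdot v+o(1))F_a .
\]
Let $h_i(t)=h_01_I(t)$ for $i=i_0$ and $h_i=0$ otherwise, where the constant $h_0$ is chosen so that $\av h=2|v|$. Put $W=w[-\theta h]$. Since $\sigma[-\theta h]=-\theta(2|v|+o(1))$, we have for large $L$
\[
(\cG^Z+\mu)W\le-W'+\Gamma W+\mu W\le\theta hW .
\]
Define
\[
U=F_{-e_1}-2\sum_{a\in V}F_{a-2e_1}-2e^{-M}W .
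\]
For large $L$, all components of the periodic vectors used here lie in $[\frac34,\frac54]$. Hence $U\le0$ if $x_1\ge L$, or if $x_1\le a\cdot x$ for some $a\in V$. That is, $U\le0$ outside $\mathcal C_L$.

Since $a\cdot v=0$ for $a\in V$, we have $(\cG^Z+\mu)F_{a-2e_1}\le0$. Therefore
\begin{equation}\label{defect}
(\cG^ZU+\mu U)_i\ge\theta\big(\tfrac12\eps|v|\,e^{-\theta x_1}-3h_i(t)e^{-M}\big).
\end{equation}
There is $K$, independent of $L$, such that the right side is nonnegative unless
\begin{equation}\label{bad}
i=i_0,\qquad t\in I,\qquad x_1>L-K/\theta .
\end{equation}

\textbf{Step 3. The long jumps.} On the ball $O=\{y:|\theta y-Re_1|\le1\}$,
\[
U_i\ge\tfrac34e^{-R-1}-5Ne^{-2R+2+n}-3e^{-M}.
\]
Fix $R$ large. Then $U_i\ge C^{-1}$ on $O$ for all large $L$, with $C$ independent of $L$. In particular $U^+\not\equiv0$.

Let $x\in\mathcal C_L$ satisfy \eqref{bad}, and let $y\in O$. Since $1/\theta=o(L)$,
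\[
1-o(1)\le|x-y|/L\le\sqrt{1+N/n^2}+o(1).
\]
So $x-y\notin Z$, and $x_1-y_1>0$. If $n$ was chosen large enough in terms of $\eps$, then \eqref{potter} gives $(1+\eps)g(|x-y|)\le(1+2\eps)g(L)$ for large $L$. By \eqref{tail},
\begin{align*}
\int_{\R^N\setminus Z}J_{i_0}(z,t)U_{i_0}^+(x-z,t)\,dz&\ge C^{-1}\theta^{-N}L^{-N-1}e^{-(1+2\eps)g(L)}\\
&=C^{-1}\theta e^{-M}\,M^{-N-1}e^{\eps g(L)} .
\end{align*}
Since $g(L)\to\infty$, this exceeds $3h_0\theta e^{-M}$ for large $L$. It therefore compensates the negative term in \eqref{defect}. Lemma \ref{test}(ii) gives $\Lambda_*-\lambda(\mathcal C_L)\le\mu$.

\textbf{Step 4. Conclusion.} Let $\ell'<1$. Then $\Omega$ contains a closed segment of length $\ell'$ parallel to $e_1$. For large $n$ it therefore contains a translate of $\mathcal C_{\ell'}$, and $L\Omega$ contains a translate of $\mathcal C_{\ell'L}$. By Step 3, for large $L$,
\[
\rho(L)\le(1+\eps)(1+3\eps)\,|v|\,\frac{g(\ell'L)}{\ell'L}.
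\]
We have $g(\ell'L)/g(L)\to(\ell')^\gamma$. Letting $\ell'\uparrow1$ and $\eps\downarrow0$ here and in \eqref{low} completes the proof.
\end{proof}

\subsection{Algebraic tails}
\begin{proof}[Proof of Theorem \ref{T4}]
The $\beta_i$ are continuous, so some $\beta_{i_0}$ has a positive lower bound on an interval of times. Hence $\cE=\{0\}$, $\nu_*=0$ and $J_i=d_ik_i$. For $\alpha>1$ we have $M_1<\infty$, and evenness shows that $\av c$ is the effective velocity.

If $\alpha>1$ and $v\neq0$, apply Theorem \ref{T3} with $g(r)=(\alpha-1)\log r$. If $\alpha>2$ and $v=0$, apply Theorem \ref{T2}(ii).

In the remaining cases, evenness gives $(s_\xi)_i=\ii\xi\cdot c_i-\int J_i(1-\cos\xi\cdot z)\,dz$. Uniformly in $t$, as $\xi\to0$,
\[
\int J_i(1-\cos\xi\cdot z)\,dz=\begin{cases}(K_\alpha\beta_i(t)+o(1))\,|\xi|^\alpha,&\alpha<2,\\ (K_2\beta_i(t)+o(1))\,|\xi|^2\log(1/|\xi|),&\alpha=2.\end{cases}
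\]
Indeed, a fixed ball $|z|\le R$ contributes $O(|\xi|^2)$. For $\alpha<2$, substitute $z=y/|\xi|$ in the rest. For $\alpha=2$, the region $|z|\ge1/|\xi|$ also contributes $O(|\xi|^2)$. On $R<|z|<1/|\xi|$, replacing $1-\cos\xi\cdot z$ by $\frac12(\xi\cdot z)^2$ costs $O(|\xi|^2)$, and polar coordinates give the stated term.

By Lemma \ref{pert}, $\sigma(\xi)=\av{s_\xi}+O(|\xi|^{2\min\{\alpha,1\}})$, and this error is of lower order in every case. The term $\ii v\cdot\xi$ in $\av{s_\xi}$ is negligible for $\alpha<1$, is of leading order for $\alpha=1$, and vanishes by assumption for $1<\alpha\le2$. Proposition \ref{scal} now applies, with $\eps_L=L^{-\alpha}$ for $\alpha<2$ and $\eps_L=L^{-2}\log L$ for $\alpha=2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BV} V. Bansaye and V. Vatutin, Random walk with heavy tail and negative drift conditioned by its minimum and final values, arXiv:1312.3306.
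\bibitem{BS} X. Bao and W. Shen, Criteria for the existence of principal eigenvalues of time periodic cooperative linear systems with nonlocal dispersal, Proc. Amer. Math. Soc. 145 (2017).
\bibitem{BCV} H. Berestycki, J. Coville and H.-H. Vo, On the definition and the properties of the principal eigenvalue of some nonlocal operators, J. Funct. Anal. 271 (2016).
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{Bu} R. B\"urger, Perturbations of positive semigroups and applications to population genetics, Math. Z. 197 (1988).
\bibitem{CEG} B. Cloez, A. El Abdouni and P. Gabriel, The principal eigenvalue problem for time-periodic nonlocal equations with drift, arXiv:2409.01868.
\bibitem{Co} J. Coville, On a simple criterion for the existence of a principal eigenfunction of some nonlocal operators, J. Differential Equations 249 (2010).
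\bibitem{CH} J. Coville and F. Hamel, On generalized principal eigenvalues of nonlocal operators with a drift, Nonlinear Anal. 193 (2020).
\bibitem{DFN} Y. Du, X. Fang and W. Ni, Asymptotic limit of the principal eigenvalue of asymmetric nonlocal diffusion operators and propagation dynamics, arXiv:2503.22062.
\bibitem{FGM} C. Fonte Sanchez, P. Gabriel and S. Mischler, On the Krein--Rutman theorem and beyond, arXiv:2305.06652.
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, Regularity of the moments of the solution of a transport equation, J. Funct. Anal. 76 (1988).
\bibitem{He} B. He, Principal profiles, characteristic communication and critical asymptotics for cooperative nonlocal systems on the circle, arXiv:2610.36851.
\bibitem{LCW} F. Li, J. Coville and X. Wang, On eigenvalue problems arising from nonlocal diffusion models, Discrete Contin. Dyn. Syst. 37 (2017).
\bibitem{LZZ} X. Liang, L. Zhang and N. Zhang, Principal eigenvalues for transport-nonlocal operators on compact manifolds: ergodic averages and quotient reduction, arXiv:2611.29159.
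\bibitem{Mo} A. A. Mogul'skii, Small deviations in a space of trajectories, Theory Probab. Appl. 19 (1974).
\bibitem{Na} S. V. Nagaev, Some limit theorems for stationary Markov chains, Theory Probab. Appl. 2 (1957).
\bibitem{PR} A. Piatnitski and V. Rybalko, Homogenization of nonlocal spectral problems, arXiv:2401.16576.
\bibitem{TZ} H. Tong and T. Zhou, Generalized principal eigenvalues for nonlocal operators with drift, arXiv:2611.06316.
\bibitem{Vo} H.-H. Vo, Principal eigenvalues of nonlocal operators with advection: sharp scaling limits and spectral phase transitions, arXiv:2609.02416.
\bibitem{WFLN} H. Wu, X. Fang, W.-T. Li and W. Ni, Principal spectral theory of time-periodic nonlocal advective cooperative systems and its applications, arXiv:2611.30262.
\end{thebibliography}
\end{document}
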